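# Vortex Knots Protected Against Every Evolution Below a Sharp Energy Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knots of non-Abelian vortices in tetrahedral order are known to survive crossings and reconnections, provided that rung formation, splitting and shrinking are excluded by assumption. We replace these assumptions by one sharp inequality. In the cyclic phase of a spin-2 Bose–Einstein condensate, the knots are realized by nonsingular wave functions with a charge in $\frac18\mathbb Z\oplus\mathbb Z_2$. The trefoil is one eighth of a skyrmion. The charge is a complete invariant of all continuous evolutions whose local spin energy stays below $\min(4c_1,c_2/5)$, and the knots can be realized below this threshold when $c_2>5c_1$. In the quartic Landau theory of a tetrahedratic liquid crystal, the same classification holds with no further condition on the couplings.

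---

Kelvin's vortex atoms rested on the fact that an ideal fluid preserves the knot type of its vortex lines [1]. Scalar superfluids lack this property, and their knots untie by reconnections [2]. Media with a non-Abelian fundamental group lie between these extremes, because vortices with non-commuting charges cannot cross without leaving a rung behind [3]. This obstruction protects certain quaternion-colored links [4] and tricolored knots [5].

Rajamäki, Annala and Möttönen [6] found the first protected knots in a realizable medium. These are a trefoil and a figure-eight knot colored by the binary tetrahedral group $T^*$, detected by an invariant $Q_b\in\mathbb Z_6$. Kobayashi, Nozaki, Koda and Nitta [7] reported a dynamically stable trefoil in simulations of the cyclic phase. Zahedigolpayegani and Annala [8] recently organized the invariants of colored links into a protection group. A closely related concordance group was studied earlier by Nosaka [9]. For the colors considered here, his theorem gives $\mathbb Z_8\oplus\mathbb Z_2$ up to 3-torsion.

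These protection theorems treat vortex cores as lines removed from the medium and permit only a prescribed list of moves. In particular, Ref. [6] assumes that no rungs form, that simple vortices do not split, and that loops do not shrink to points. A real core is filled with other states of the order parameter, and its dynamics need not respect such a list.

In this paper, we prove protection for the full order parameter under arbitrary continuous evolution. We identify the local states through which the medium must pass to untie a knot, how often it must do so, and at what energy density. Enlarging the order parameter space to describe cores is an established idea [10,11]. Here we apply it to the third homotopy group of the sublevel sets of the energy. All proofs are given in the Supplemental Material.

We first fix the setting. A spin-2 spinor $\psi=(\psi_2,\dots,\psi_{-2})$ is equivalent to a complex symmetric traceless $3\times3$ matrix. Let $\rho=|\psi|^2$, let $\zeta=\psi/|\psi|$, and let $\mathbf f$ be the spin expectation value of $\zeta$. At zero magnetic field, the interaction energy density is $\frac12\rho^2[c_0+e(\zeta)]$, where [12]

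$$e(\zeta)=c_1|\mathbf f|^2+\tfrac{c_2}{5}\,|\mathrm{tr}\,\zeta^2|^2 . \tag{1}$$

For $c_1,c_2>0$, the minima form the cyclic manifold $M_{\rm C}=[U(1)\times SO(3)]/T$, where $T$ is the tetrahedral group [13].

We consider continuous wave functions on a ball that equal a fixed cyclic state on the boundary. An *evolution* is any continuous family of these. It *unties* a wave function if the final spinor is cyclic everywhere. We call a spinor *exceptional* if it is of one of two types:

- *nematic*, that is, a complex multiple of a real matrix, including zero;
- *fourfold*, that is, a rotation of some $(\psi_2,0,0,0,\psi_{-2})$.

A wave function is *regular* if it takes no exceptional value.

Our first result is that regular wave functions are completely classified, up to regular evolution, by a charge

$$(B,\nu)\in\tfrac18\mathbb Z\oplus\mathbb Z_2 \tag{2}$$

(Theorem 5). If the spinor is cyclic everywhere, then $\nu=0$ and $B$ is the integer skyrmion number. Hence a wave function with $B\notin\mathbb Z$ or $\nu=1$ cannot be untied unless it becomes exceptional somewhere. This holds for all couplings, however the vortices split, fuse, contract or form rungs. A generic evolution meets the exceptional spinors at isolated spacetime points. The least number of such events needed to reach the uniform state is exactly $8|B|$ when $B\ne0$.

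Next, we relate the charge to knots. The vortex lines of a generic regular wave function all carry one third of a circulation quantum. They are the *black* strands of Ref. [6], and other vortices, including rungs, appear as bundles of them. Conversely, every black link is realized by a regular wave function with $e\le c_1$ everywhere. The pair $(B \bmod 1,\nu)$ depends only on the colored link, and Theorem 9 gives the following values.

| Nontrivially colored link | $B \bmod 1$ | $\nu$ | $Q_b$ |
|---|---|---|---|
| trefoil | $\pm1/8$ | 0 | 3 |
| Solomon's link | $\pm1/8$ | 1 | 0 |
| figure-eight knot | 0 | 1 | 3 |

The invariant of Ref. [6] is the reduction $Q_b=3(8B+\nu)$ mod 6. The table shows that Solomon's link is protected and that the two knots are inequivalent, both of which were left open there. The finite quotient $\mathbb Z_8\oplus\mathbb Z_2$ matches Ref. [9], and we claim no novelty for that group. What is new is the charge of the wave function itself and its conservation without a list of moves.

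The trefoil has a closed form. On the three-sphere $|a|^2+|b|^2=1$ in $\mathbb C^2$, the spinor

$$\psi\propto(1,\;0,\;\sqrt6\,a,\;2b,\;-3a^2) \tag{3}$$

is regular, has charge $(\pm\frac18,0)$, and has the single vortex line $4a^3+b^2=0$. Eight copies of it can fuse into a vortex-free skyrmion, but no regular evolution removes them altogether.

We now turn to energy. Every nonzero exceptional spinor has $e\ge\min(4c_1,c_2/5)$, so an evolution below this value is regular. For the knots realized with $e\le c_1$, we determine the infimum, over all untying evolutions, of the peak value of $e$ (Theorem 10). If $c_2>5c_1$, it equals

$$e_*=\begin{cases}\min(4c_1,\;c_2/5), & \nu=0,\ B\notin\mathbb Z,\\[2pt] c_2/5, & \nu=1.\end{cases} \tag{4}$$

If $c_2\le5c_1$, it equals $c_1$, and these wave functions face no barrier.

Depleting the condensate does not evade the bound. Minimizing the grand potential density $\frac12c_0(\rho-\rho_0)^2+\frac12\rho^2e$ over $\rho$ gives $\frac12\rho_0^2c_0e/(c_0+e)$. This increases with $e$ and stays below the cost of $\rho=0$.

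In a tetrahedratic liquid crystal, the order parameter is a real symmetric traceless tensor $\tau_{ijk}$ [15,16]. Its quartic Landau potential is

$$W=-A_1|\tau|^2+A_2|\tau|^4+A_3|Q|^2,\qquad Q_{ij}=\tau_{ikl}\tau_{jkl}-\tfrac13|\tau|^2\delta_{ij}, \tag{5}$$

with positive coefficients. Minimized over $|\tau|$, it is an increasing function of $h=|Q|^2/|\tau|^4$. Every black link is realized with $h\le8/75$. Fields with $h<1/6$ are classified by the same charge (2), and the value $1/6$ is sharp (Theorem 12). The ratio of threshold to core value is thus $25/16$, independently of the couplings.

In conclusion, the protection of tetrahedral vortex knots follows from an explicit bound on the local energy, with no assumptions about vortex moves. The threshold concerns the energy density. We do not prove a barrier in the total energy or dynamical stability, since a small knot can reach the threshold within a small volume. It remains open whether conserved momentum or angular momentum stabilizes the charge, and how magnetic fields or coupling to nematic order shift the thresholds.

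---

# Supplemental Material

## I. Order parameter space of the spin-2 condensate

We collapse the boundary of the ball and regard wave functions as maps from $S^3$. Let $\mathbb R^5$ denote the real symmetric traceless matrices. We also use the Majorana quartic $\sum_j\binom4j a_jX^{4-j}Y^j$, where

$$(a_0,\dots,a_4)=(\psi_2,\ \psi_1/2,\ \psi_0/\sqrt6,\ \psi_{-1}/2,\ \psi_{-2}).$$

Up to nonzero constants, $\mathrm{tr}\,\psi^2$ and $\det\psi$ are its invariants

$$I=a_0a_4-4a_1a_3+3a_2^2,\qquad J=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4 .$$

Every unit spinor can be written as $\zeta=e^{i\theta}(x\cos\varphi+iy\sin\varphi)$, with $x,y\in\mathbb R^5$ orthonormal and $0\le\varphi\le\pi/4$. The nematic spinors have $\varphi=0$. The set $\varphi=\pi/4$, or equivalently $I=0$, is the Stiefel manifold $V$ of orthonormal pairs $(x,y)$ in $\mathbb R^5$.

Normalizing and raising $\varphi$ to $\pi/4$ defines a deformation retraction $r$ of the non-nematic spinors onto $V$. It is the polar decomposition of the $5\times2$ matrix $(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$.

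Let $k=|\mathbf f|^2$ on $V$, and put $\gamma=c_2/5$. The spin matrices $\mathbf F$ are $i$ times real antisymmetric matrices, so $\mathbf f(\zeta)=\sin2\varphi\;\mathbf f(r\zeta)$. Since $|\mathrm{tr}\,\zeta^2|=\cos2\varphi$, we obtain

$$e(\zeta)=s\,c_1k(r\zeta)+(1-s)\gamma,\qquad s=\sin^22\varphi . \tag{S1}$$

Let $\mathcal F\subset V$ be the orbit of the ferromagnetic state $|m=2\rangle$, and set $U=V\setminus\mathcal F$. A non-nematic spinor is fourfold exactly when $r$ maps it into $\mathcal F$. Hence **the non-exceptional spinors deformation retract onto $U$**.

**Lemma 1.** *The critical set of $k$ consists of $M_{\rm C}$, the orbit of $|{-1}\rangle$, and $\mathcal F$, with values $0$, $1$ and $4$. The set $V_u=\{k<u\}$ is homotopy equivalent by inclusion to $M_{\rm C}$ for $0<u\le1$, and to $U$ for $1<u\le4$.*

*Proof.* We use the standard argument for moment maps [17]. The vector $(\mathbf f\cdot\mathbf F)v-kv$ is tangent to $V$ at $v$, because complexified rotations preserve $I=0$. It is therefore a positive multiple of the gradient of $k$. At a critical point, either $\mathbf f=0$, or $v$ is a state with $m=1$ or $m=2$ along $\mathbf f$.

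The vector $\mathbf f$ is proportional to the commutator $[x,y]$. A commuting pair can be rotated to an orthonormal basis of the diagonal traceless matrices. All such bases are related by phases and permutations of the axes, so $k^{-1}(0)$ is the single orbit $M_{\rm C}$.

The gradient flow shows that the inclusions between the sets $V_u$ are equivalences within each stated range. For small $u$, these sets are interleaved with tubular neighborhoods of $M_{\rm C}$. ∎

We use the familiar two-component vortex core [14],

$$\chi(w)=\big(w,0,0,\sqrt{1-|w|^2},0\big),\qquad w\in\Delta=\{|w|^2\le\tfrac13\}.$$

It lies in $V$ and satisfies $k=(1-3|w|^2)^2$ and $J=-w(1-|w|^2)/4$. Its boundary is a loop $\mu$ in $M_{\rm C}$, consisting of a phase advance by $2\pi/3$ and a rotation by $2\pi/3$.

In $\pi_1(M_{\rm C})\subset\mathbb Z\times T^*$ [6,13], we have $\mu=(1,g)$, where $g$ is a black element, of order six. The centralizer of $\mu$ is generated by $\mu$ and $(0,-1)$.

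**Lemma 2.** *The set $\Omega=U\cap\{J\neq0\}$ is homotopy equivalent to $M_{\rm C}$ by inclusion. The set $D=U\cap\{J=0\}$ is a submanifold whose normal bundle is trivialized by $J$. The map $SO(3)\to D$, $R\mapsto R\chi(0)$, is a homotopy equivalence.*

*Proof.* A matrix with $I=0$ and $J\ne0$ has eigenvalues $\lambda(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$. They are distinct, so the matrix is diagonalized by $SO(3,\mathbb C)$. The cone over $\Omega$ is thus $[\mathbb C^*\times SO(3,\mathbb C)]/T$, which retracts onto $M_{\rm C}$.

The quartics with $I=J=0$ are those with a triple root, and $\mathcal F$ consists of the fourth powers. So the cone over $D$ consists of the products $l^3l'$ of independent linear forms. The group $SL(2,\mathbb C)/\{\pm1\}$ acts simply transitively on this cone. Finally, $J$ is a submersion at $\chi(0)$, and hence along all of $D$. ∎

## II. The invariants $B$ and $\nu$

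Put $x_0=\mathrm{diag}(-1,-1,2)/\sqrt6$ and $x_1=\mathrm{diag}(1,-1,0)/\sqrt2$. Let $y_1$ be $x_1$ rotated by $\pi/4$ about the $z$ axis. Then $\mathcal F=SO(3)\cdot(x_1,y_1)\cong SO(3)/\mathbb Z_2$.

Under the sphere bundle $V\to S^4$, $(x,y)\mapsto x$, the manifold $\mathcal F$ doubly covers the hypersurface $\det x=0$. Its points over $x_1$ are $(x_1,\pm y_1)$. Every fiber $S_x$ with $\det x\ne0$ therefore lies in $U$. We orient the fibers using an orientation of $S^4$.

Let $\alpha$ be the class of a small three-sphere linking $\mathcal F$ in $V$, and let $\beta=[S_{x_0}]$.

**Lemma 3.** *The space $U$ is 2-connected. For a suitable orientation of $\alpha$,*

$$\pi_3(U)=H_3(U)=\mathbb Z\alpha\oplus\mathbb Z_2(\beta-\alpha).$$

*Proof.* The manifold $V$ is the unit tangent bundle of $S^4$. It is 2-connected, $H_4(V)=0$, and $H_3(V)=\mathbb Z_2$ is generated by a fiber. The submanifold $\mathcal F$ is connected, orientable and of codimension four. Thus $U$ is 2-connected, and the Thom isomorphism gives the exact sequence

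$$0\to\mathbb Z\alpha\to H_3(U)\to\mathbb Z_2\to0,$$

in which $\beta$ maps to the generator. It remains to show that $2\beta=\pm2\alpha$.

Choose a path from $x_0$ to $-x_0$ that crosses $\det x=0$ once, transversally, at $x_1$. The fibers over this path form a four-manifold that meets $\mathcal F$ transversally in the two points $(x_1,\pm y_1)$.

The involution $y\mapsto-y$ exchanges these points. It is antipodal on each fiber $S^3$, so it preserves the orientations of $V$ and of the four-manifold. On $\mathcal F$ it is a right translation, which also preserves orientation. The two intersections thus have equal signs, and

$$[S_{x_0}]-[S_{-x_0}]=\pm2\alpha .$$

Multiplication by the phase $e^{i\pi}$ is isotopic to the identity of $U$. It is also the derivative of the antipodal map of $S^4$, which reverses orientation. Hence $[S_{-x_0}]=-[S_{x_0}]$, and $2\beta=\pm2\alpha$. ∎

**Definition.** A regular wave function of class $n_1\alpha+n_2\beta$ has charge

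$$B=(n_1+n_2)/8,\qquad\nu=n_2\bmod2 .$$

In particular, $\nu$ is its class in $\pi_3(V)=\mathbb Z_2$.

**Lemma 4.** *A generator $\sigma$ of $\pi_3(M_{\rm C})=\mathbb Z$ has charge $(\pm1,0)$.*

*Proof.* The universal cover of $M_{\rm C}$ is $\mathbb R\times SU(2)$. So $\sigma$ is represented by the $SU(2)$ orbit map of the commuting pair $(x_0,x_1)$.

Pull back $V\to S^4$ along the map $S^2\to S^4$, $\mathbf n\mapsto(3\mathbf n\mathbf n^{\rm T}-1)/\sqrt6$. The resulting bundle $E\to S^2$ maps into $U$. It is the unit sphere bundle of $L_1\oplus L_2$, where $L_j$ is the plane bundle of components with $m=\pm j$ about $\mathbf n$. Here $L_1\cong TS^2$.

The group $H_3(E)=\mathbb Z$ is generated by the fiber, and a class is measured by its intersection number with a section. The circle bundle $S(L_2)\subset E$ meets a section at the zeros of its $L_1$ component. This intersection number is, up to sign, the Euler number $2$ of $TS^2$.

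The orbit map covers $S(L_2)$ four times, because the stabilizer of $(\mathbf e_z,x_1)$ in $SU(2)$ has order four. Therefore $\sigma=\pm8\beta=\pm8\alpha$. ∎

We choose the sign of the skyrmion number so that $B(\sigma)=1$.

**Theorem 5.**

*(a) Two regular wave functions are connected by a regular evolution if and only if their charges agree. Every charge occurs.*

*(b) A regular untying evolution exists if and only if $B\in\mathbb Z$ and $\nu=0$. If the boundary values are allowed to move within $M_{\rm C}$, the complete invariant is $(B \bmod 1,\nu)$.*

*(c) Among generic evolutions to the uniform state, the least number of exceptional spacetime points is $8|B|$ if $B\ne0$. It is two for the charge $(0,1)$.*

*Proof.* Part (a) is Lemma 3. Part (b) follows from Lemma 4, since $\pi_2(M_{\rm C})=0$ gives $\pi_3(U,M_{\rm C})=\pi_3(U)/\mathbb Z\sigma$. The group $\pi_1(M_{\rm C})$ acts trivially on this quotient because $U$ is simply connected.

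For (c), the exceptional set has two strata of codimension four. One consists of the non-nematic fourfold spinors, and the other of the nematic spinors with $\det\psi\neq0$. The remainder has higher codimension and is missed by a generic evolution.

Under $r$, a sphere linking the first stratum represents $\pm\alpha$. A sphere linking the second has the form $x+i\delta y$ with $y\perp x$, up to a complex factor, and represents $[S_x]=\pm\beta$. Each event therefore changes the class by $\pm\alpha$ or $\pm\beta$.

Conversely, $n_1\alpha+n_2\beta$ is represented by $|n_1|+|n_2|$ linking spheres in disjoint balls. Each can be contracted with one event. Minimizing $|n_1|+|n_2|$ subject to $n_1+n_2=8B$ and $n_2\equiv\nu$ mod 2 gives the claim. ∎

## III. Vortex links

The following is a Pontryagin–Thom construction, similar to the one used for rack spaces [18]. If $r\circ\psi$ is transverse to $D$, its *vortex link* is $L=(r\circ\psi)^{-1}(D)$. By Lemma 2, the complement of $L$ maps to $\Omega\simeq M_{\rm C}$, and every suitably oriented meridian maps to a conjugate of $\mu$. Thus $L$ is an oriented black link.

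Conversely, a black $T^*$-coloring lifts to $\pi_1(M_{\rm C})$ by using the total linking number with $L$ as the first coordinate. We frame each component $L_i$ by the parallel that has total linking number zero with $L$. The holonomy of this parallel commutes with the meridian and has zero phase winding. It is therefore a sign $\eta_i=\pm1$.

**Lemma 6.** *Every black link is the vortex link of a regular wave function with $e\le c_1$.*

*Proof.* On a framed tube $S^1\times\Delta$ around $L_i$, set $\psi(t,w)=R_i(t)\chi(w)$, where $R_i$ is a loop in $SO(3)$ of class $\eta_i$. There $e=c_1k\le c_1$. The boundary torus maps into $M_{\rm C}$ with the prescribed meridian and parallel.

The coloring determines an extension to $M_{\rm C}$ over the relative one-skeleton of the link exterior. It extends over the two-cells because the coloring is a homomorphism, and over the three-cells because $\pi_2(M_{\rm C})=0$. ∎

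**Lemma 7.** *Two regular wave functions with the same colored link, up to conjugation, differ in $\pi_3(U)$ by a multiple of $\sigma$.*

*Proof.* By Lemma 2, the loop $L_i\to D$ is homotopic to some $R_i(t)\chi(0)$. The function $J$ trivializes the normal bundle of $D$ and induces our framing on $L_i$. So, keeping $L$ fixed, we can deform each wave function to $R_i(t)\chi(w)$ on a thin tube. The class of $R_i$ is $\eta_i$, so the two wave functions may be taken to agree on the tubes. A free homotopy removes the overall conjugation.

Join the basepoint to each tube by an arc. Along such an arc the two wave functions differ by a loop in $\Omega$. This loop commutes with $\mu$, since the colorings agree. It is therefore a product of $\mu^{\pm1}$ and $-1$.

Each factor can be removed by a homotopy that returns the tube to its initial values. For $\mu$, rotate $w$ through $2\pi$. For $-1$, apply a noncontractible loop of spin rotations. The two maps of the exterior then induce the same morphism of fundamental groupoids.

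Since $\pi_2(\Omega)=0$, they are homotopic relative to the tubes on the two-skeleton. Each three-cell contributes an element of $\pi_3(\Omega)=\mathbb Z\sigma$ to their difference. ∎

**Lemma 8.** *The pair $(B \bmod 1,\nu)$ vanishes for constant colorings and for unlinked simple loops. It is conserved under the crossings and reconnections of Ref. [6].*

*Proof.* A link with constant coloring is realized by $\chi\circ w$, where $w:S^3\to\Delta$ vanishes transversally on it. This map is null-homotopic. Unlinked loops are split unions of such links, and the charge is additive.

Black strands may cross or reconnect only if their oriented colors agree. The ball in which this happens is a thickening of two transverse discs joined by an arc. As in Lemma 7, we normalize the wave function on the discs and remove the loop traced by the arc. It then has the form $\chi\circ w$ on the ball.

The modified strands are the zero set of another $\Delta$-valued function with the same boundary values, because the windings about the four endpoints are unchanged. Linear interpolation between the two functions is a regular evolution. ∎

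**Theorem 9.** *The nontrivially colored trefoil, Solomon's link and figure-eight knot have $(B \bmod 1,\nu)$ equal to $(\pm\frac18,0)$, $(\pm\frac18,1)$ and $(0,1)$, respectively. Every black link satisfies $Q_b=3(8B+\nu)$ mod 6.*

*Proof.* These three links have two bridges, and conjugation is transitive on ordered pairs of distinct colors. For a given orientation, each therefore has at most one nonconstant coloring up to conjugation. Solomon's link has none when oriented as a closed two-strand braid, since a crossing permutes pairs of distinct colors in cycles of length three. So each colored link is unique up to reflection, which reverses the sign of the charge.

*Trefoil.* Equation (3) is the quartic $X^4+6aX^2Y^2+4bXY^3-3a^2Y^4$. It has $I=0$ and $J=-(4a^3+b^2)$. For $(a,b)\in\mathbb C^2$, this family meets the cone over $\mathcal F$ only at the origin. The intersection is transverse within $I=0$: the cone supplies the directions $a_0,a_1$, and the family supplies $a_2,a_3$.

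The unit sphere therefore represents $\pm\alpha$. Its vortex link is the link of a cusp, which is a trefoil. The coloring is nonconstant by Lemma 8.

*Solomon's link.* Parametrize $S_{x_0}$ by $|z_1|^2+|z_2|^2=1$, with

$$y=\frac1{\sqrt2}\begin{pmatrix}\mathrm{Re}\,z_2&\mathrm{Im}\,z_2&\mathrm{Re}\,z_1\\ \mathrm{Im}\,z_2&-\mathrm{Re}\,z_2&\mathrm{Im}\,z_1\\ \mathrm{Re}\,z_1&\mathrm{Im}\,z_1&0\end{pmatrix}.$$

Then

$$3\det(x_0+iy)=\frac{8-9|z_1|^2}{2\sqrt6}-\frac{3i}{2\sqrt2}\,\mathrm{Re}(z_1^2\bar z_2).$$

The zeros are transverse and are given by $|z_1|^2=8/9$ and $2\arg z_1-\arg z_2=\pm\pi/2$. They form the $(2,4)$ torus link. Thus $\beta$ is Solomon's link, again with nonconstant coloring.

*The invariant $Q_b$.* The class $q$ of $L\to D$ in $H_1(D)=\mathbb Z_2$ defines a homomorphism on $\pi_3(U)$, because a generic homotopy pulls $D$ back to a cobordism of links. It counts the components with $\eta_i=-1$.

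For black links, Ref. [6] defines $Q_b=\sum_iQ'(L_i)-\omega_b$. Here $Q'(L_i)$ expresses the holonomy of the blackboard parallel as a power of the meridian color, and $\omega_b$ is the writhe. Subtracting the signed undercrossings of $L_i$ converts this parallel into ours, whose exponent is $0$ or $3$. Hence $Q_b=3q$.

The values $Q_b=3$ for the trefoil and $Q_b=0$ for Solomon's link [6] give $q(\alpha)=1$ and $q(\beta)=0$. Therefore $q\equiv8B+\nu$ mod 2.

*Figure-eight knot.* By Fig. 6(c) of Ref. [6], this knot is obtained from a trefoil and a Solomon's link by allowed modifications. Lemma 8 gives $\nu=1$ and $B\in\{0,\pm\frac14\}$ mod 1. The knot is isotopic to its mirror image with either orientation, so $2B\in\mathbb Z$. Hence $B\equiv0$. ∎

## IV. Classification at a given energy density

**Theorem 10.** *Let $c_1,c_2,\epsilon>0$, and let $X_\epsilon$ be the set of unit spinors with $e<\epsilon$. The group $\pi_3(X_\epsilon)$ is given by the following table.*

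| | $\epsilon\le c_1$ | $c_1<\epsilon\le4c_1$ | $\epsilon>4c_1$ |
|---|---|---|---|
| $\epsilon\le c_2/5$ | $\mathbb Z$ | $\mathbb Z\oplus\mathbb Z_2$ | $\mathbb Z_2$ |
| $\epsilon>c_2/5$ | $\mathbb Z$ | $0$ | $0$ |

*In the upper row, the complete invariants are the skyrmion number, $(B,\nu)$ and $\nu$, respectively. For the wave functions of Lemma 6 with $(B \bmod 1,\nu)\neq0$, the infimum of the peak of $e$ over untying evolutions is Eq. (4) if $c_2>5c_1$, and $c_1$ otherwise.*

*Proof.* Put $u=\epsilon/c_1$. Suppose first that $\epsilon\le\gamma$. By Eq. (S1), a point of $X_\epsilon$ has $s>0$ and $c_1k<\epsilon$, and raising $s$ lowers $e$. So $X_\epsilon$ retracts onto $V_u$. Lemmas 1 and 3 give the upper row.

Suppose next that $\epsilon>\gamma$. Lowering $s$ retracts $X_\epsilon\setminus V$ onto the nematic manifold $(S^1\times S^4)/\{\pm1\}$. Its fundamental group is $\mathbb Z$, measured by the winding of $I$. A generator is a meridian of the codimension-two submanifold $V\cap X_\epsilon$. Hence $X_\epsilon$ is simply connected.

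Raising $s$ retracts the complement of $X_\epsilon$ in $S^9$ onto $V\setminus V_u$. Alexander duality in $S^9$ and Poincaré duality in the seven-manifold $V$ give

$$H_j(X_\epsilon)\cong\check H^{8-j}(V\setminus V_u)\cong H_{j-1}(V,V_u),\qquad j=2,3 .$$

Thus $X_\epsilon$ is 2-connected, and $\pi_3(X_\epsilon)\cong H_2(V,V_u)\cong H_1(V_u)$. This is $H_1(M_{\rm C})=\mathbb Z$ for $u\le1$, and zero for $u>1$.

A wave function from Lemma 6 has $\max e=c_1$. For $\epsilon>c_1$, it can be untied within $X_\epsilon$ exactly when its class lies in the image of $\pi_3(M_{\rm C})$. The table and Lemma 4 now give the stated infimum. ∎

## V. Tetrahedratic order

We identify the tensors $\tau$ with harmonic cubics, and consider $h=|Q|^2$ on the unit sphere $S^6$. Let $\tau_0$, $\tau_2$ and $\tau_3$ be the unit tensors proportional to $z(2z^2-3x^2-3y^2)$, $xyz$ and $x^3-3xy^2$. For $a^2+b^2=1$, direct contraction gives

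$$h(a\tau_0+b\tau_2)=\tfrac8{75}a^4+\tfrac8{15}a^2b^2,\qquad h(a\tau_0+b\tau_3)=\tfrac1{150}(4-9b^2)^2 . \tag{S2}$$

The critical orbits below are familiar from bifurcation theory [19], and the zero set appears in Ref. [16]. We include a proof because we need the list to be complete.

**Lemma 11.** *The critical values of $h$ are $0$, $8/75$ and $1/6$. The zero set is the tetrahedral orbit $SO(3)/T$. The critical set at $8/75$ is the orbit $SO(3)/SO(2)$ of $\tau_0$, which is nondegenerate of index two.*

*Proof.* Suppose $Q=0$. Place the $z$ axis at a maximum of the cubic on the unit sphere. The components with $m=\pm1$ then vanish, and the $m=0$ component is positive. The $m=\pm2$ part of $Q$ is a nonzero multiple of the product of the $m=0$ and $m=\pm2$ components of $\tau$, so the latter vanish. The second formula in Eq. (S2) now fixes $\tau$ up to rotation. The zero set is therefore one orbit, and it contains $\tau_2$.

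Now let $\tau$ be critical with $Q\ne0$, and diagonalize $Q$. By the Wigner–Eckart theorem, the critical point equation says that $\tau$ is an eigenvector of $H=\sum_iQ_{ii}\ell_i^2$. Here $\ell_i$ are the angular momentum operators of spin three. Let $D_2$ be the group generated by the half-turns about the coordinate axes. We claim that, after a rotation, $\tau$ transforms by a single character of $D_2$.

If $Q$ is uniaxial about $z$, then $\tau$ has a single value of $|m|$. A rotation about $z$ gives the claim.

If $Q$ has distinct eigenvalues, then $H$ is tridiagonal with nonzero off-diagonal entries on the even values of $m$, and likewise on the odd values. This holds for each coordinate axis. So $H$ has simple spectrum on each eigenspace of each half-turn. Any two characters of $D_2$ agree on some half-turn, so their subspaces share no eigenvalue of $H$. The claim follows.

These subspaces are spanned by $xyz$, or by $\tau_0$ and $z(x^2-y^2)$ up to a permutation of axes. Thus $\tau$ can be rotated into the first circle in Eq. (S2). The critical points on that circle have $a^2=0$, $1$ or $5/8$, with values $0$, $8/75$ and $1/6$.

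The normal space to the orbit of $\tau_0$ consists of the planes $m=\pm2$ and $m=\pm3$, which the Hessian does not mix. By Eq. (S2), the Hessian is positive on the first and negative on the second. ∎

**Theorem 12.** *For $8/75<\epsilon\le1/6$, fields with $h<\epsilon$ are classified by a charge $(B,\nu)\in\frac18\mathbb Z\oplus\mathbb Z_2$, and tetrahedral skyrmions have charge in $\mathbb Z\oplus0$. Every black link is realized with $h\le8/75$, with the same $(B \bmod 1,\nu)$ as in the condensate. If this pair is nonzero, the least peak of $h$ over untying evolutions is $1/6$.*

*Proof.* Let $Y$ be the double mapping cylinder of

$$SO(3)/T\longleftarrow SO(3)/\mathbb Z_3\longrightarrow SO(3)/SO(2),\qquad\mathbb Z_3=T\cap SO(2).$$

The gradient flow of $h$ preserves the fixed set of $\mathbb Z_3$. The descending disc of $\tau_0$ is therefore swept out by rotating the arc $a\tau_0+b\tau_3$, $0\le b\le2/3$, about $z$. Its boundary lies in the tetrahedral orbit. By Lemma 11 and Morse–Bott theory, $\{h<\epsilon\}\simeq Y$ in the stated range.

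The same argument applies to $k$ on $U/U(1)$. Near $|{-1}\rangle$, the components $\psi_0,\psi_{-2},\psi_2$ are local coordinates, and to second order

$$k=1+\big|\sqrt6\,\psi_{-2}+2\psi_0^*\big|^2-6|\psi_2|^2 .$$

This critical orbit is thus nondegenerate of index two, with descending disc $\chi(\Delta)$. Lemma 1 gives $U/U(1)\simeq Y$.

The projection $U\to U/U(1)$ is a circle bundle. It induces an isomorphism on $\pi_3$ and sends $\sigma$ to the skyrmion of $SO(3)/T$. The wave functions of Lemma 6 project into $Y$ with the same $T^*$-colored link. They therefore define tensor fields with the same charge and with $h\le8/75$.

An evolution with $h<1/6$ conserves this charge. Finally, $1/6$ is the maximum of $h$ and $\pi_3(S^6)=0$, so every field can be untied once this value is allowed. ∎
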